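# Universal TROs of Cartan factors via orthogonality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Bohle and Werner that constructs the universal enveloping TRO of a JB\*-triple and computes it for all finite-dimensional Cartan factors. For rectangular, skew-symmetric and symmetric matrices, we write down the extension of a triple homomorphism on rank-one matrices. Preservation of orthogonality then makes the extension well defined and multiplicative.

## 1. The theorem and its earlier proofs

A *TRO* is a closed subspace of some $B(H)$ that is closed under $xy^*z$. A *TRO homomorphism* is a linear map preserving this product. Every TRO is a JB\*-triple under $\{x,y,z\}=\frac12(xy^*z+zy^*x)$, and a *triple homomorphism* is a linear map preserving $\{\,,,\}$. The TRO generated by a set is the closed span of the *words* $x_1x_2^*x_3\cdots x_{2k}^*x_{2k+1}$ in its elements.

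**Theorem.**

**(A)** *For every JB\*-triple $Z$ there are a TRO $T^*(Z)$ and a triple homomorphism $\rho:Z\to T^*(Z)$ with the following properties. The set $\rho(Z)$ generates $T^*(Z)$, and every triple homomorphism from $Z$ to a TRO equals $\Phi\circ\rho$ for a TRO homomorphism $\Phi$. The pair $(T^*(Z),\rho)$ is unique up to isomorphism. The same holds with C\*-algebras and \*-homomorphisms in place of TROs and TRO homomorphisms.*

**(B)** *For the finite-dimensional Cartan factors, $T^*(Z)$ and $\rho$ are as follows.*

| Type | $Z$ | $T^*(Z)$ | $\rho(x)$ |
|---|---|---|---|
| I | $M_{m,n}$, $m,n\ge2$ | $M_{m,n}\oplus M_{n,m}$ | $(x,x^t)$ |
| II | skew-symmetric $n\times n$ matrices, $n\ge5$ | $M_n$ | $x$ |
| III | symmetric $n\times n$ matrices, $n\ge2$ | $M_n$ | $x$ |
| rank one | $\mathbb C^n=M_{n,1}\cong M_{1,n}$ | $\bigoplus_{k=1}^n M_{\binom nk,\binom n{k-1}}$ | $\xi\mapsto x\wedge\xi$ |
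| IV | spin factor of dimension $2r+1\ge3$ | $M_{2^r}$ | Clifford embedding |
| IV | spin factor of dimension $2r\ge4$ | $M_{2^{r-1}}\oplus M_{2^{r-1}}$ | Clifford embedding |
| V, VI | exceptional factors | $0$ | $0$ |

The list is complete because of the usual coincidences: the skew-symmetric matrices of sizes $2,3,4$ are $\mathbb C$, $\mathbb C^3$ and the six-dimensional spin factor. Below, "type I" always means $m,n\ge2$.

### Earlier proofs

Bohle and Werner [BW] treat types I, II and III separately, each with its own grid. They rely on the matrix-unit and projection calculations of Neal and Russo [NR, §§3–5]. In rank one they use the spaces $H_n^k$ of [NR, §§6–7]. They take the exceptional case as known; it goes back to Albert [A] and to Loos and McCrimmon [LM].

Bunce, Feely and Timoney [BFT] independently found the universal TROs of the non-exceptional factors, including the infinite-dimensional ones, which we do not consider. They develop a canonical involution and a theory of reversibility modelled on that of JC-algebras. Their identification criterion requires one first to show that the triple is reversible in every representation.

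There are also related results in algebra.

- Jacobson and Rickart [JR] proved extension theorems for Jordan algebras of full and of hermitian matrices.
- Elgendy [E] computed an associative envelope of rectangular matrices by verifying matrix-unit relations.
- Li, Tsai, Wang and Wong [LTWW] classified the orthogonality preservers, and hence the triple homomorphisms, between spaces of rectangular matrices.
- Satake [S] solved the corresponding embedding problem for symmetric domains using the representation theory of semisimple Lie algebras.

### What is new

The new contribution is the proof for types I, II and III in Sections 3–5, which replaces the grid calculations and the reversibility theory.

1. One short criterion gives multiplicativity in all three types. No multiplication table is verified.
2. For type III, the extension is obtained by dividing one polynomial by another.
3. Types I and II have one and the same proof. There is no splitting into a homomorphism and an antihomomorphism, and no distinction between square and non-square matrices or between even and odd $n$.

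The criterion uses an idea from the theory of zero product determined algebras [BGS]: a bilinear map that vanishes on zero products often factors through the product.

Sections 2, 6 and 7 are streamlined versions of known arguments, and Section 8 proves the exceptional case directly. No result of [BW], [NR] or [BFT] is assumed.

## 2. Proof of (A)

We use generators and relations, as in [BFT]. Write $x\Box x$ for the bounded operator $z\mapsto\{x,x,z\}$. Every triple homomorphism $\varphi:Z\to B(H)$ satisfies
$$\|\varphi(x)\|^2\le\|x\Box x\|. \tag{1}$$
Indeed, let $X=\varphi(x)$ and suppose that $\lambda=\|X\|^2>\|x\Box x\|$. Solve $\lambda y-\{x,x,y\}=x$ and put $Y=\varphi(y)$. Then
$$2X^*X=(\lambda-X^*X)X^*Y+X^*Y(\lambda-X^*X).$$
Take unit vectors $\eta_k$ with $(\lambda-X^*X)\eta_k\to0$. Applying $\langle\,\cdot\,\eta_k,\eta_k\rangle$ to both sides gives $2\lambda=0$ in the limit, a contradiction.

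Let $F$ be the free non-unital \*-algebra on the vector space $Z$. Each triple homomorphism $\varphi$ from $Z$ to a C\*-algebra extends to a \*-homomorphism $\tilde\varphi$ on $F$. By (1), $\|f\|=\sup_\varphi\|\tilde\varphi(f)\|$ is a finite C\*-seminorm. Let $C^*(Z)$ be the Hausdorff completion and $\rho:Z\to C^*(Z)$ the canonical map. By construction, $\rho$ is a triple homomorphism, its range generates $C^*(Z)$, and every $\varphi$ factors through it by a \*-homomorphism.

Let $T^*(Z)\subseteq C^*(Z)$ be the TRO generated by $\rho(Z)$. If $\varphi$ takes values in a TRO $T\subseteq B(H)$, the induced \*-homomorphism restricts to a TRO homomorphism $T^*(Z)\to T$.

Homomorphisms of either kind are continuous by (1), so they are determined by their values on generators. Hence the induced maps between two universal pairs are mutually inverse. ∎

To identify $T^*(Z)$ with a finite-dimensional TRO $M\supseteq Z$, it now suffices to prove the following statement.

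> **(E)** $Z$ generates $M$, and every triple homomorphism $\varphi:Z\to B(H)$ extends to a TRO homomorphism $\Phi:M\to B(H)$.

Such an extension automatically takes values in any TRO containing $\varphi(Z)$. From now on, $\varphi:Z\to B(H)$ denotes an arbitrary triple homomorphism.

## 3. A criterion for multiplicativity

Inner products and sesquilinear maps are linear in the first variable. Operators $x,y$ are *orthogonal* if $xy^*=0$ and $x^*y=0$. The first two lemmas are standard.

**Lemma 1** (cf. [H]). *If $Z$ is a subtriple of a TRO, then $\varphi$ preserves orthogonality.*

*Proof.* If $x,y$ are orthogonal, then $\{x,x,y\}=0$. So $X=\varphi(x)$ and $Y=\varphi(y)$ satisfy $XX^*Y+YX^*X=0$, and therefore
$$(X^*Y)^*(X^*Y)+(Y^*Y)(X^*X)=0.$$
The second term is thus a self-adjoint product of two positive operators, so it is positive. Hence $X^*Y=0$. It follows that $YX^*X=0$, and so $XY^*=0$. ∎

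**Lemma 2.** *Let $B$ be a vector-valued sesquilinear map on a finite-dimensional Hilbert space. If $B$ vanishes on orthogonal pairs, then $B(a,b)=\langle a,b\rangle B(w,w)$ for every unit vector $w$. In particular, $B(w,w)$ does not depend on $w$.*

*Proof.* Extend $w$ to an orthonormal basis $(w_i)$. For $i\neq j$ we have $B(w_i,w_j)=0$ and
$$B(w_i,w_i)-B(w_j,w_j)=B(w_i+w_j,w_i-w_j)=0.$$
Now expand $a$ and $b$ in this basis. ∎

We use the following notation in Sections 3–5.

- In types II and III, put $V=W=\mathbb C^n$.
- In type I, write $\mathbb C^{m+n}=\mathbb C^m\oplus\mathbb C^n$, and let $(V,W)$ stand for the two summands *in either order*.

Let $M$ be the span of all matrices $ab^t$ with $a\in V$ and $b\in W$. In types II and III, $M=M_n$. In type I, $M$ is the TRO of block off-diagonal matrices, which is isomorphic to $M_{m,n}\oplus M_{n,m}$.

A linear map $\Phi$ on $M$ amounts to a bilinear map $\Phi(a,b)=\Phi(ab^t)$ on $V\times W$ for each choice of $(V,W)$. The product of $M$ is
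$$(ab^t)(cd^t)^*(ef^t)=\langle b,d\rangle\langle e,c\rangle\,af^t. \tag{2}$$

**Lemma 3.** *Let $Z\subseteq M$ be a subtriple and let $\Phi:M\to B(H)$ be linear. Assume that:*

(i) *$M$ is spanned by products $xy^*z$, with $x,y,z\in Z$, for which $\Phi(xy^*z)=\varphi(x)\varphi(y)^*\varphi(z)$;*

(ii) *$\Phi$ extends $\varphi$;*

(iii) *$\Phi(a,b)\Phi(a',b')^*=0$ if $b\perp b'$, and $\Phi(a,b)^*\Phi(a',b')=0$ if $a\perp a'$.*

*Then $Z$ generates $M$ and $\Phi$ is a TRO homomorphism.*

*Proof.* Generation follows from (i). Fix unit vectors $v\in V$ and $w\in W$, and let $a,c,e\in V$ and $b,d,f\in W$. By (iii), we may apply Lemma 2 first in $(b,d)$ and then in $(e,c)$:
$$\Phi(a,b)\Phi(c,d)^*\Phi(e,f)=\langle b,d\rangle\langle e,c\rangle\;\Phi(a,w)\Phi(v,w)^*\Phi(v,f).$$
The operator product on the right is bilinear in $(a,f)$, so it equals $\Psi(af^t)$ for a linear map $\Psi$ on $M$. Comparing with (2), we obtain
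$$\Phi(x)\Phi(y)^*\Phi(z)=\Psi(xy^*z)\qquad(x,y,z\in M).$$
In type I this also covers factors from different blocks, since both sides then vanish by (iii) and (2). By (i) and (ii), $\Psi$ and $\Phi$ agree on a spanning set. Hence $\Psi=\Phi$. ∎

## 4. Symmetric matrices

Put $s(a)=\varphi(aa^t)$. By Lemma 1, $s(a)$ and $s(c)$ are orthogonal when $a\perp c$.

The expression $s(a)s(c)^*s(b)$ is a polynomial in the independent vector variables $a,\bar c,b$, homogeneous of degree two in each. Its coefficients span a finite-dimensional subspace of $B(H)$. It vanishes wherever $\langle a,c\rangle=0$ or $\langle b,c\rangle=0$.

The polynomials $\langle a,c\rangle$ and $\langle b,c\rangle$ are not proportional. They are irreducible, being quadratic forms of rank $2n>2$. By the Nullstellensatz, applied to each coordinate, their product divides our expression. Comparing degrees gives
$$s(a)s(c)^*s(b)=\langle a,c\rangle\langle b,c\rangle\,\Phi(a,b), \tag{3}$$
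where $\Phi$ is bilinear and does not involve $c$.

We check the conditions of Lemma 3. For any nonzero $a,b$ we can choose $c$ orthogonal to neither.

(i) By (2), $(aa^t)(cc^t)^*(bb^t)=\langle a,c\rangle\langle b,c\rangle ab^t$. These products span $M_n$, and (3) is the required identity.

(ii) Taking $a=b=c$ to be a unit vector gives $\Phi(a,a)=s(a)s(a)^*s(a)=s(a)$. The matrices $aa^t$ span $Z$.

(iii) By (3), $\Phi(a,b)$ is a multiple of a word that begins with $s(a)$ and ends with $s(b)$. So (iii) follows from Lemma 1.

This proves (E) for type III. ∎

## 5. Rectangular and skew-symmetric matrices

In this section write $a\wedge b=ab^t-ba^t$, and let
$$Z=\operatorname{span}\{a\wedge b: a\in V,\ b\in W\}\subseteq M.$$
In type II, $Z$ is the space of skew-symmetric matrices. In type I, it is $M_{m,n}$ embedded by $x\mapsto(x,-x^t)$. The sign is harmless, since $(x,y)\mapsto(x,-y)$ is a TRO automorphism.

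Put $u(a,b)=\varphi(a\wedge b)=-u(b,a)$. By Lemma 1,
$$u(a,b)\text{ and }u(c,d)\text{ are orthogonal whenever }\{a,b\}\perp\{c,d\}. \tag{4}$$

We shall repeatedly pick a unit vector in $V$ or $W$ orthogonal to a given list. Each list has at most four members, so in type II the choice is possible because $n\ge5$. In type I, at most one member of the list comes from the summand in which we pick, so the choice is possible because $m,n\ge2$.

**Definition of $\Phi$.** For $a\perp c$ in $V$, and for $d\perp b$ in $W$, put
$$
\begin{aligned}
\ell(a,c)&=u(a,w)\,u(c,w)^* &&\text{for any unit vector } w\in W \text{ orthogonal to } a,c,\\
r(d,b)&=u(v,d)^*\,u(v,b) &&\text{for any unit vector } v\in V \text{ orthogonal to } b,d.
\end{aligned}
$$
These do not depend on $w$ and $v$. Indeed, by (4), the sesquilinear map $(w,w')\mapsto u(a,w)u(c,w')^*$ on $W\cap\{a,c\}^\perp$ vanishes on orthogonal pairs, so Lemma 2 applies. The same holds for $(v,v')\mapsto u(v',d)^*u(v,b)$ on $V\cap\{b,d\}^\perp$. (Related independence statements for basis elements occur in [NR] and [E].)

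Let $a\in V$ and $b\in W$. Call $(c,d)\in V\times W$ a *frame* for $(a,b)$ if $c,d$ are orthonormal and orthogonal to $a,b$. Any unit vector of $V$ or $W$ orthogonal to $a,b$ can be completed to a frame. Given a frame, define
$$\Phi(a,b)=u(a,d)\,u(c,d)^*\,u(c,b)=\ell(a,c)\,u(c,b)=u(a,d)\,r(d,b). \tag{5}$$

The last two expressions show that changing only $d$, or only $c$, does not change the value. Given two frames $(c,d)$ and $(c',d')$, pick a unit vector $d''\in W$ orthogonal to $a,b,c,c'$. The chain of frames
$$(c,d),\quad(c,d''),\quad(c',d''),\quad(c',d')$$
shows that $\Phi(a,b)$ is well defined.

Given $b,b'\in W$, pick a unit vector $c\in V$ orthogonal to $a,b,b'$. Then $\Phi(a,\cdot)=\ell(a,c)u(c,\cdot)$ on the span of $b$ and $b'$. So $\Phi$ is linear in its second variable. The last expression in (5) gives linearity in the first variable in the same way.

**Condition (i).** For a frame $(c,d)$, put $x=a\wedge d$, $y=c\wedge d$ and $z=c\wedge b$. Then $xy^*=ac^*$ and $xy^*z=ab^t$. So (5) is the required identity.

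**Condition (ii).** Transposing $xy^*z=ab^t$ gives $zy^*x=-ba^t$. Hence $2\{x,y,z\}=a\wedge b$. Apply $\varphi$, and note that $(d,c)$ is a frame for $(b,a)$:
$$\varphi(a\wedge b)=u(a,d)u(c,d)^*u(c,b)-u(b,c)u(d,c)^*u(d,a)=\Phi(a,b)-\Phi(b,a).$$

**Condition (iii).** Let $c\in V$ be *any* unit vector orthogonal to $b$. Pick a unit vector $d\in W$ orthogonal to $a,b,c$, and compute $r(d,b)$ using $v=c$. This writes $\Phi(a,b)=u(a,d)r(d,b)$ as a word ending with $u(c,b)$.

Now let $(a',b')\in V'\times W'$, where $(V',W')$ is $(V,W)$ or $(W,V)$, and suppose that $b\perp b'$. Pick a unit vector $c\in V$ orthogonal to $b,b'$, and then a unit vector $c'\in V'$ orthogonal to $b,b',c$. The product $\Phi(a,b)\Phi(a',b')^*$ contains the factor $u(c,b)u(c',b')^*$, which is zero by (4).

In the same way, using $\ell$, we can write $\Phi(a,b)$ as a word beginning with $u(a,d)$, for any unit vector $d\in W$ orthogonal to $a$. If $a\perp a'$, pick unit vectors $d\in W$ orthogonal to $a,a'$ and $d'\in W'$ orthogonal to $a,a',d$. Then $\Phi(a,b)^*\Phi(a',b')$ contains the factor $u(a,d)^*u(a',d')=0$.

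Lemma 3 now gives (E) for types I and II. ∎

## 6. Rank one

We use the dimension count of [BW] together with the standard creation operators.

Let $Z=\mathbb C^n$ and $u_i=\rho(e_i)$. Then
$$u_iu_j^*u_k+u_ku_j^*u_i=\delta_{jk}u_i+\delta_{ij}u_k. \tag{6}$$
By (6) and its adjoint, the word $u_{i_1}u_{j_1}^*u_{i_2}\cdots u_{j_{k-1}}^*u_{i_k}$ is antisymmetric in the $i$'s and in the $j$'s, modulo shorter words. By induction on length, the words with $i_1<\dots<i_k$ and $j_1<\dots<j_{k-1}$ span all words. Hence
$$\dim T^*(Z)\le\sum_{k=1}^n\binom nk\binom n{k-1}=\dim M,$$
where now $M=\bigoplus_{k=1}^n\operatorname{Hom}(\Lambda^{k-1}\mathbb C^n,\Lambda^k\mathbb C^n)$ is the TRO of operators of degree one on the exterior algebra.

The operators $c_i\xi=e_i\wedge\xi$ lie in $M$ and satisfy
$$c_ic_j+c_jc_i=0,\qquad c_ic_j^*+c_j^*c_i=\delta_{ij}. \tag{7}$$
Moving $c_j^*$ to the right by (7) shows that they satisfy (6). So there is a TRO homomorphism $T^*(Z)\to M$ with $u_i\mapsto c_i$. By the dimension bound, it suffices to show that this map is onto.

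The projection onto $\Lambda^0\mathbb C^n$ is $P=c_1^*c_1\cdots c_n^*c_n$. The standard matrix units of $M$ are therefore
$$c_{i_1}\cdots c_{i_k}\,P\,(c_{j_1}\cdots c_{j_{k-1}})^*.$$
Each is a monomial with exactly one more unstarred than starred letter. By (7), any such monomial can be reordered so that unstarred and starred letters alternate, at the cost of a sign and of shorter monomials of the same kind. By induction it is a linear combination of words in the $c_i$, so it lies in the image. ∎

## 7. Spin factors

As in [NR], [BW] and [BFT], we use the image of the unit to pass to an algebra.

Let $\mathrm{Cl}_k$ be the universal unital complex \*-algebra with self-adjoint generators $s_1,\dots,s_k$ and relations $s_is_j+s_js_i=2\delta_{ij}$. Recall that
$$\mathrm{Cl}_{2r}\cong M_{2^r},\qquad \mathrm{Cl}_{2r-1}\cong M_{2^{r-1}}\oplus M_{2^{r-1}}.$$
Indeed, $\mathrm{Cl}_0=\mathbb C$, $\mathrm{Cl}_1=\mathbb C^2$ and $\mathrm{Cl}_{k+2}\cong\mathrm{Cl}_k\otimes M_2$. In the last isomorphism, $s_{k+1},s_{k+2}$ generate $M_2$, and the elements $\sqrt{-1}\,s_js_{k+1}s_{k+2}$ with $j\le k$ generate a commuting copy of $\mathrm{Cl}_k$.

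The spin factor of dimension $k+1$ is $Z=\operatorname{span}\{1,s_1,\dots,s_k\}$. It generates $\mathrm{Cl}_k$ as a TRO because it contains $1$.

The operator $v=\varphi(1)$ is a partial isometry. Put $p=vv^*$ and $t_i=\varphi(s_i)v^*$. From $s_i=\{1,s_i,1\}$ we get $\varphi(s_i)=v\varphi(s_i)^*v$. Consequently
$$t_i=t_i^*\in pB(H)p,\qquad t_iv=\varphi(s_i).$$
Moreover,
$$t_it_j+t_jt_i=2\varphi(\{s_i,1,s_j\})v^*=2\delta_{ij}p.$$
So there is a \*-homomorphism $\pi:\mathrm{Cl}_k\to pB(H)p$ with $\pi(1)=p$ and $\pi(s_i)=t_i$. The map $\Phi(x)=\pi(x)v$ is a TRO homomorphism extending $\varphi$. This proves (E). ∎

## 8. Exceptional factors

Let $\mathbb O$ be the real octonions, a non-associative division algebra. The factor of type VI is the complexification of the hermitian $3\times3$ matrices over $\mathbb O$. With $x\circ y=\frac12(xy+yx)$, its triple product on the real form is
$$\{x,y,z\}=(x\circ y)\circ z+(z\circ y)\circ x-(x\circ z)\circ y.$$
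For $a\in\mathbb O$ and $i\ne j$, write $a[ij]=aE_{ij}+\bar aE_{ji}=\bar a[ji]$. The factor of type V is the complex span of the elements $a[12]$ and $a[13]$.

For distinct $i,j,k$, matrix multiplication gives
$$2\,a[ij]\circ b[jk]=(ab)[ik],\qquad a[ij]\circ1[ij]=\operatorname{Re}(a)(E_{ii}+E_{jj}),$$
together with $2E_{ii}\circ a[ij]=a[ij]$ and $E_{kk}\circ a[ij]=0$. Substituting in the triple product, we find
$$
\begin{aligned}
2\{a[12],1[12],c[13]\}&=(ac)[13],\\
\{1[12],c[13],1[12]\}&=0,\\
\{1[13],\bar c[13],1[13]\}&=c[13].
\end{aligned}
$$

Let $\varphi$ be defined on either factor. Put $X(a)=\varphi(a[12])$, $Y(c)=\varphi(c[13])$, $x=X(1)$ and $y=Y(1)$. The three identities give
$$Y(ac)=X(a)x^*Y(c)+Y(c)x^*X(a),\qquad x^*Y(c)x^*=0,\qquad Y(c)=yY(\bar c)^*y. \tag{8}$$

Put $F(c)=x^*Y(c)$, $L(a)=x^*X(a)$ and $R(c)=Y(\bar c)^*y$. By (8), $F(ac)=L(a)F(c)$ and $F(c)=F(1)R(c)$. Hence also $F(ac)=L(a)F(1)R(c)=F(a)R(c)$. Therefore
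$$F((ab)c)=L(a)F(b)R(c)=F(a(bc)).$$
Since $\mathbb O$ is not associative, the real-linear map $F$ vanishes at some $d\ne0$. As $F(ad)=L(a)F(d)$, it vanishes on $\mathbb Od=\mathbb O$.

Thus $x^*Y(c)=0$ for all $c$. Applying this conclusion to $\varphi$ followed by a transposition of $B(H)$ gives $Y(c)x^*=0$. The first identity in (8), with $a=1$, now gives $Y=0$. Interchanging the indices $2$ and $3$ gives $X=0$. So $\varphi=0$ in type V.

In type VI, permuting the indices shows that $\varphi$ kills every $a[ij]$. It then also kills $E_{ii}=\{1[ij],1[ij],E_{ii}\}$, so again $\varphi=0$.

Hence $T^*(Z)=0$ for both factors. This completes the proof of the theorem. ∎
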